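\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\M}{M}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\rO}{\mathrm O}
\newcommand{\tO}{\widetilde{\mathrm O}}
\newcommand{\SO}{\mathrm{SO}}
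\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\fD}{\mathfrak D}
\newcommand{\Db}{\mathbf D^b}
\newcommand{\bT}{\mathbf T}
\newcommand{\DD}{\mathbb D}
\newcommand{\vv}{\mathbf v}
\newcommand{\hh}{\mathbf h}
\newcommand{\RcHom}{\mathbf R\mathcal Hom}

\begin{document}

\title[Generators for autoequivalences of K3 surfaces]{Generators for autoequivalences of K3 surfaces and birational involutions of moduli spaces of sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give generators for the group of symplectic and anti-symplectic autoequivalences of a projective K3 surface which preserve Bridgeland's component of the stability manifold. In Picard number at least three, spherical twists, line bundles and shifts suffice. For a large class of surfaces, including all elliptic K3 surfaces with a section, the only twist needed is the one along the structure sheaf. It follows that these functors and duality induce all birational involutions of smooth moduli spaces of sheaves of dimension at least four on such surfaces, as suggested by Faenzi, Menet and Prieto--Monta\~nez. In Picard number one their suggestion holds for exactly $22$ values of the genus. It fails for the Hilbert square of a very general K3 surface of genus $11$.
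\end{abstract}

\maketitle

\section{Introduction}

The Torelli theorem turns the search for birational symmetries of a moduli space $\M(\vv)$ of sheaves on a K3 surface $X$ into a question about lattices, see \cite{Markman}. For Hilbert schemes of points in Picard number one, this question was answered by Beri and Cattaneo \cite{BC}. It is harder to say what such a symmetry does to a sheaf. By Bayer and Macr\`i \cite{BM}, birational moduli spaces are related by derived (anti-)equivalences, and liftings of a prescribed birational map are studied in \cite{LYZ,Yoshioka}. These functors, however, again come from a Torelli theorem.

The involutions of Beauville, Markman--O'Grady and Beri--Manivel are much more concrete. Faenzi, Menet and Prieto--Monta\~nez \cite{FMP} wrote all of them in the form
\[
\cE\mapsto\RcHom(\bT_\cS(\cE),\cL[1]),
\]
where $\cL$ is a line bundle and $\bT_\cS$ is the twist along a spherical bundle of rank $1$ or $2$, and they found new examples of this kind. In their introduction they suggest that every birational involution of $\M(\vv)$ might come from a composition of spherical twists, line bundles, duality, shifts and involutions of $X$.

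Behind this lies the problem of finding generators for $\Aut\Db(X)$. The closest results known to us are the following.
\begin{itemize}
\item In Picard number one the group was determined by Bayer and Bridgeland \cite{BB}; see also \cite{FL,NV}.
\item In higher Picard number there are factorization theorems for the action on cohomology. Huybrechts \cite{Huybrechts} applied a theorem of Kneser \cite{Kneser81} to write symplectic actions as products of $(-2)$-reflections, under hypotheses on $\Pic(X)$ modulo $2$ and $3$. Li--Yu--Zhang \cite{LYZ} and Chen--Li \cite{CL} remove these hypotheses by allowing more generators. Among them are the reflections in all vectors of square $2$, which include actions of the involutions we wish to factor.
\item Bridgeland's description of the geometric chamber \cite{Bridgeland} controls the cohomologically trivial equivalences preserving his component $\Stab^\dagger(X)$. It uses spherical bundles of unbounded rank.
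\end{itemize}

Let $G(X)$ be the group of autoequivalences of $\Db(X)$ which preserve $\Stab^\dagger(X)$ and act by $\pm1$ on $\HH^{2,0}(X)$. The first condition is automatic according to Bridgeland's conjecture. The second is automatic, for instance, when the Picard number is odd. When we speak of a composition of twists, inverses are allowed.

\begin{mainthm}\label{main1}
Let $X$ be a complex projective K3 surface of Picard number $\rho$.
\begin{enumerate}[label=(\roman*)]
\item\label{m1} The group $G(X)$ is generated by $\bT_{\cO_X}$, the line bundles and the shift in each of the following cases:
\begin{itemize}
\item $X$ has an elliptic fibration with a section, which is always so if $\rho\ge13$;
\item $\rho\ge4$, every even integer is the square of a divisor class, and some two divisor classes have odd intersection number.
\end{itemize}
\item\label{m2} If $\rho\ge4$, the set $\{x^2/2\mid x\in\Pic(X)\}\subset\Z$ is invariant under translation by some integer $m>0$. For any such $m$, every element of $G(X)$ is a composition of shifts, line bundles and twists along spherical bundles of rank at most $2m$.
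\item\label{m3} If $\rho\ge3$, or if $\rho=2$ and $X$ is not elliptic, every element of $G(X)$ is a composition of shifts, line bundles and twists along spherical bundles.
\end{enumerate}
\end{mainthm}

Part \ref{m1} gives $\rho+2$ explicit generators. It is a statement about functors, and not only about their action on cohomology. For example, on these surfaces the pull-back by any symplectic automorphism is, up to shift, a word in $\bT_{\cO_X}$ and line bundles.

The consequence for moduli spaces involves no hypothesis on stability conditions. Here and below, $\vv$ is a primitive Mukai vector of sheaves with $\vv^2>0$, and the polarization is $\vv$-generic. A functor $\Phi$ \emph{induces} a birational map $f$ of $\M(\vv)$ if $\Phi(\cE)\simeq f(\cE)$ for general $\cE\in\M(\vv)$.

\begin{mainthm}\label{main2}
Let $X$ be as in one of the three parts of Theorem \ref{main1}. Then every symplectic or anti-symplectic birational self-map of $\M(\vv)$, in particular every birational involution, is induced by a composition of the functors listed in that part and of at most one duality.
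\end{mainthm}

In Picard number one the answer depends on the genus.

\begin{mainthm}\label{main3}
Assume that $\Pic(X)=\Z\cdot H$ with $H^2=2g-2$. The following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item\label{a} $\Aut\Db(X)$ is generated by spherical twists, line bundles and the shift;
\item\label{b} every birational involution of every $\M(\vv)$ is induced by a composition of spherical twists, line bundles, shifts, dualities and automorphisms of $X$;
\item\label{c} $g\le10$ or $g\in\{12,15,16,18,20,24,30,32,36,42,48,60,72\}$.
\end{enumerate}
\end{mainthm}

The first missing genus is $11$. There the biregular involution of $X^{[2]}$ is a counterexample to \ref{b}, see Example \ref{eleven}.

The proof of Theorem \ref{main1} has two parts. We first show that $(-2)$-reflections and line bundles generate the relevant orthogonal group. This uses the congruence subgroup property, following the method of \cite{Kneser81,LYZ,CL}. The main step is then to discard the twists along bundles of large rank. A Euclidean algorithm lowers the rank of their Mukai vectors, and we lift it to the derived category by using the convexity of horoballs in the period domain. Here we adapt ideas of Allcock and Basak \cite{AB} on braid-like groups to a situation where the horoballs may meet infinitely many mirrors.

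The only projective K3 surfaces left out by these theorems are the elliptic ones of Picard number two without a section. We do not classify them. For some of them the conclusion of Theorem \ref{main1}\ref{m3} is false, by the computation for $\Pic(X)\simeq U(d)$ in \cite{CL}.

Section \ref{prelim} collects the facts we use on moduli spaces, equivalences and stability conditions. Theorem \ref{main1}\ref{m3} is proved in Section \ref{factor}, and the two other parts in Section \ref{small}. Section \ref{involutions} contains the proofs of Theorems \ref{main2} and \ref{main3} and the example in genus $11$.

\section{Preliminaries}\label{prelim}

Throughout, $X$ is a complex projective K3 surface, $L=\Pic(X)$ has rank $\rho$, and $T_X$ is the transcendental lattice. In any even lattice we put $q(x)=x^2/2$.

\subsection{Moduli spaces of sheaves}\label{moduli}

The Mukai pairing on $\HH^*(X,\Z)$ is
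\[
(r,c,s)\cdot(r',c',s')=c\cdot c'-rs'-r's,
\]
and we call $r$ the rank of $(r,c,s)$. The algebraic part is $N=\Z\oplus L\oplus\Z=U\oplus L$, where $U$ is a hyperbolic plane. A \emph{root} is a vector of $N$ of square $-2$. We write $e=(0,0,1)$ and $\delta_0=(1,0,1)$ for the Mukai vectors of a point and of $\cO_X$.

We identify $\HH^2(\M(\vv),\Z)$ with $\vv^\perp\subset\HH^*(X,\Z)$ by Mukai's Hodge isometry $\theta$. We need the following facts from \cite[Theorem 1.6 and \S9]{Markman}. The monodromy operators are the isometries of $\vv^\perp$ which preserve the orientation of positive $3$-planes and extend to $\HH^*(X,\Z)$. For a birational self-map $f$, the isometry $f_*$ is a monodromy operator. Conversely, a monodromy operator which respects the Hodge structure has the form $w\circ f_*$, where $w$ is a product of reflections in prime exceptional divisors. Moreover $f_*$ determines $f$, by \cite[Proposition 10]{Beauville} and \cite[Theorem 2.1]{HT}.

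\subsection{Equivalences and their action on the Mukai lattice}\label{action}

The shift acts by $-1$, and the duality $\DD=\RcHom(-,\cO_X)$ acts by $D(r,c,s)=(r,-c,s)$. The line bundle of class $x\in L$ acts by
\[
t_x(r,c,s)=(r,\;c+rx,\;s+c\cdot x+rq(x)).
\]
For $\delta^2=\pm2$ let $R_\delta$ be the reflection in $\delta$. The twist along a spherical object of class $\delta$ acts by $R_\delta$. We abbreviate $R_{\delta_0}$ to $R_0$, so that $R_0(r,c,s)=(-s,c,-r)$.

Let $\tO(N)$ be the group of isometries of $N$ which act trivially on $N^\vee/N$. Extending by the identity on $T_X$, we view it as the group of all isometries of $\HH^*(X,\Z)$ which are trivial on $T_X$. Let $\Gamma\subset\tO(N)$ be the subgroup preserving the orientation of positive planes. It contains $P=\{t_x\mid x\in L\}$ and the normal subgroup $W$ generated by the reflections in roots. By \cite[Proposition 7.9]{Hartmann} there is an exact sequence
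\begin{equation}\label{sequence}
1\to\Aut_0^\dagger\to G(X)\to\Gamma\times\{\pm1\}\to1,
\end{equation}
where $\Aut_0^\dagger$ consists of the cohomologically trivial equivalences preserving $\Stab^\dagger(X)$. The duality also preserves $\Stab^\dagger(X)$, see \cite[Proposition 2.11]{BM}.

\subsection{Stability conditions}\label{stab}

Let $\fD$ be the set of $z=\beta+i\omega\in L_\C$ with $\omega$ in the positive cone. Sending $z$ to the span of the real and imaginary parts of $\exp(z)=(1,z,q(z))$ identifies $\fD$ with the symmetric space of positive planes in $N_\R$. The \emph{mirrors}
\[
\cH_\delta=\{z\in\fD\mid\exp(z)\cdot\delta=0\},\qquad\delta\text{ a root},
\]
form a locally finite family of totally geodesic complex hypersurfaces. For an open set $B\subset\fD$, we denote by $B^\circ$ the complement of the mirrors in $B$. It is connected if $B$ is.

The \emph{height} of $z$ is $\hgt(z)=q(\omega)$, and we put $\fD_h=\{\hgt>h\}$. If $\delta=(r,c,s)$ is a root with $r>0$ and $\mu=c/r$, then $\exp(z)\cdot\delta=-r\,(q(z-\mu)+r^{-2})$. The \emph{cut} of $\delta$ is
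\begin{equation}\label{cut}
C_\delta=\{z\mid\exp(z)\cdot\delta\in\R_{\le0}\}
=\{(\beta-\mu)\cdot\omega=0,\ \ q(\omega)\le r^{-2}+q(\beta-\mu)\}.
\end{equation}
It is a real hypersurface with boundary $\cH_\delta$. By the Hodge index theorem, the height is at most $r^{-2}$ on $C_\delta$. The cuts form a locally finite family.

Let $\Sigma=\Stab^\dagger(X)/\widetilde{\mathrm{GL}}{}_2^+(\R)$. We use the following results of Bridgeland, from \cite[Theorem 1.1, \S\S10--11, Theorem 12.1 and the proof of Proposition 13.2]{Bridgeland}; see also \cite[\S4]{Hartmann}.
\begin{enumerate}[label=(B\arabic*)]
\item\label{B1} The central charge makes $\Stab^\dagger(X)$ a Galois covering, with group $\Aut_0^\dagger$, of the set $\cP_0^+$ of vectors in $N_\C$ spanning a positively oriented positive plane orthogonal to no root. Hence $\Sigma\to\fD^\circ$ is a Galois covering with group $K=\Aut_0^\dagger/\langle[2]\rangle$.
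\item\label{B2} The stability conditions with central charge in $\cP_0^+$ for which all skyscraper sheaves $\cO_x$ are stable of the same phase lie in $\Stab^\dagger(X)$. They form an open set $\cU\subset\Sigma$, which maps homeomorphically onto the set $V$ of points of $\fD$ with $\omega$ ample which lie on no cut.
\item\label{B3} The boundary of $\cU$ is contained in a locally finite union of real hypersurfaces, and a general boundary point $\sigma$ is of one of two types.
\begin{itemize}
\item It lies over a cut $C_\delta$, with $\omega$ ample. There are a spherical bundle $\cA$ of class $\delta$ and a sign such that the objects $\bT_\cA^{\pm1}(\cO_x)$ are $\sigma$-stable of the same phase. The chamber across the wall is $\bT_\cA^{\pm2}\cU$.
\item It lies over $\omega\cdot C=0$ for a smooth rational curve $C$. The chamber across the wall is $\bT_{\cO_C(j)}^{\pm1}\cU$ for some $j$.
\end{itemize}
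\end{enumerate}

For the first type, we include in the word ``general'' the condition that $\omega$ is orthogonal to no nonzero element of $L$. The bundles $\cA$ that occur at such points are called \emph{wall bundles}. Every root of positive rank is the class of a wall bundle, because its cut bounds $V$. By \ref{B2} we have
\begin{equation}\label{halfturn}
\bT_\cA^{\mp1}\sigma\in\cU.
\end{equation}
In particular $\bT_\cA$ belongs to $G(X)$.

\section{Factorization into spherical twists}\label{factor}

In this section we treat the two ends of the sequence \eqref{sequence} in turn.

\subsection{The orthogonal group}

We shall use twice the following form of strong approximation, see \cite[Chapter 9, Theorem 1.5]{Cassels}.
\begin{enumerate}[label=(SA)]
\item\label{SA} In an indefinite lattice of rank at least $4$, suppose that an equation $q(x)=a$, with $a\neq0$, has a solution over every $\Z_p$. Then it has an integral solution, arbitrarily close to prescribed solutions at finitely many primes.
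\end{enumerate}
A subscript $p$ on a lattice denotes the tensor product with $\Z_p$.

\begin{lemma}\label{local}
For every prime $p$, the group $\tO(N_p)$ is generated by $\rO(U_p)$ and the $t_x$ with $x\in L_p$.
\end{lemma}

\begin{proof}
Let $b_1,\dots,b_\rho$ be a basis of $L_p$ and $y_1,\dots,y_\rho$ the dual basis of $L_p^\vee$. Suppose that $\gamma\in\tO(N_p)$ fixes $y_1,\dots,y_{k-1}$, and put $y=y_k$. Let $L'$ be the span of $b_k,\dots,b_\rho$, and let $E$ be the group generated by $\rO(U_p)$ and the $t_x$ with $x\in L'$. Then $E$ fixes $y_1,\dots,y_{k-1}$. By induction on $k$, it suffices to show that $y$ and $\gamma y$ lie in the same $E$-orbit.

The isometry $\gamma$ preserves $U_p\oplus L'$, which is the orthogonal of $y_1,\dots,y_{k-1}$ in $N_p$, and $\gamma y-y$ lies in this sublattice. So each of $y$ and $\gamma y$ has the form $(r,y+a,s)$ with $r,s\in\Z_p$ and $a\in L'$, and pairs to $1$ with an element of $U_p\oplus L'$, namely $b_k$ or $\gamma b_k$.

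Take a vector with these two properties and with the same square as $y$. If neither $r$ nor $s$ is a unit, then $x\cdot(y+a)$ is a unit for some $x\in L'$, and applying $t_x$ makes $s$ a unit. Using $\rO(U_p)$ we can therefore reach $r=1$. Then $t_{-a}$ gives a vector $(1,y,s')$, and $s'=0$ because the square is unchanged. Thus both $y$ and $\gamma y$ lie in the orbit of $(1,y,0)$.
\end{proof}

\begin{prop}\label{lattice}
Assume that $\rho\ge3$, or that $\rho=2$ and $L$ is anisotropic or isomorphic to $U$. Then $\Gamma=WP$.
\end{prop}

\begin{proof}
Since $\det R_0=-1$, it is enough to show that $\Gamma\cap\SO(N)\subset WP$. If $L\simeq U$, this group is generated by the $t_x$ and the $R_0t_xR_0$, see \cite[Lemma 3.2]{GHS}. We now exclude this case. We form spinor norms and the spin group with respect to $-q$, so that a root has square $1$ in the Clifford algebra.

The group $\rO(U_p)$ consists of the maps $\mathrm{diag}(a,a^{-1})$, with $a\in\Z_p^*$, and of their products with $R_0$. It normalizes the group generated by the $t_x$ and the $R_0t_xR_0=R_0R_{t_x\delta_0}t_x$. By Lemma \ref{local}, every element of $\tO(N_p)$ of determinant one is therefore a product of such transvections and of some $\mathrm{diag}(a,a^{-1})$. Its spinor norm is the class of $a$. Note also that
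\[
\mathrm{diag}(a^2,a^{-2})=R_{(a,0,a^{-1})}R_0.
\]
Let $\Lambda\subset\Spin(N_\Q)$ and $\Lambda_p\subset\Spin(N\otimes\Q_p)$ be the preimages of $\tO(N)$ and $\tO(N_p)$. We obtain two facts.
\begin{itemize}
\item The spinor norm of an element of $\Gamma\cap\SO(N)$ has even valuation at every prime. It is positive by the condition on orientations, hence trivial. So $\Lambda$ maps onto $\Gamma\cap\SO(N)$.
\item The group $\Lambda_p$ is generated by the unipotent lifts of the $t_x$, $x\in L_p$, and by the Clifford products $\delta\delta'$ of two roots of $N_p$. These products include $-1=\delta_0(-\delta_0)$.
\end{itemize}

Let $\Lambda'\subset\Lambda$ be the preimage of $WP$. We claim that it is dense in $\prod_p\Lambda_p$. Indeed, $L$ is dense in $\prod_pL_p$, and by \ref{SA} the roots of $N$ are dense in the product of the sets of roots of the $N_p$. Approximating a given local vector at $p$, and $0$ or $\delta_0$ at the other primes, we see that the closure of $\Lambda'$ contains the generators of each factor $\Lambda_p$. This proves the claim.

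The group $\Spin(N_\Q)$ is isotropic and has real rank two. It is almost simple over $\Q$: for $\rho=2$ it is $\mathrm{SL}_2$ over a real quadratic field, because $L$ is anisotropic. The preimage of $W$ is an infinite normal subgroup of $\Lambda$, so it has finite index by Margulis's normal subgroup theorem \cite[Chapter IV]{Margulis}. Every subgroup of finite index of $\Lambda$ is a congruence subgroup, by \cite{Serre} for $\rho=2$ and by \cite{Kneser79} for $\rho\ge3$; see also \cite{Raghunathan,PR}. Hence $\Lambda'$ is closed in $\Lambda$ for the topology of $\prod_p\Lambda_p$, and $\Lambda'=\Lambda$.
\end{proof}

\subsection{Equivalences acting trivially on cohomology}

\begin{defi}
For $1\le n\le\infty$, let $G_n\subset G(X)$ be the group generated by the shift, the line bundles and the twists along wall bundles of rank at most $n$.
\end{defi}

Thus $G_1$ is generated by the shift, the line bundles and $\bT_{\cO_X}$. It contains $\bT_{\cO_C(j)}$ for every smooth rational curve $C$ and every $j$. Indeed, $\cO_C\simeq\bT_{\cO_X(-C)}(\cO_X)$, so $\bT_{\cO_C}$ is conjugate to $\bT_{\cO_X}$ in $G_1$. Moreover $\bT_{\cO_C(j-1)}\circ\bT_{\cO_C(j)}$ is the tensor product with $\cO_X(C)$, by \cite[Lemma 4.15]{IU}.

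Let $h\ge0$. The set $V\cap\fD_h$ is connected, since it is stable under $\omega\mapsto\lambda\omega$ for $\lambda\ge1$ and no cut meets $\fD_1$. So the part of $\cU$ over $\fD_h$ lies in a single connected component of the preimage of $\fD_h^\circ$ in $\Sigma$. We call this component $\Sigma_h$. The next lemma is the argument of \cite[Proposition 13.2]{Bridgeland}, with the height taken into account.

\begin{lemma}\label{chambers}
An element $k\in K$ which preserves $\Sigma_h$ is represented by a product of elements of $G_1$ and of functors $\bT_\cA^{\pm2}$, where $\cA$ is a wall bundle whose rank $r$ satisfies $r^{-2}>h$.
\end{lemma}

\begin{proof}
Choose $\sigma\in\cU\cap\Sigma_h$ over a point $z$, and a path in $\Sigma_h$ from $\sigma$ to $k\sigma$ which crosses the walls transversally at general points. By \ref{B3} it passes through chambers $\cU=\Psi_0\cU,\dots,\Psi_l\cU$, where $\Psi_0$ is the identity and each $\Psi_i^{-1}\Psi_{i+1}$ is some $\bT_\cA^{\pm2}$ or $\bT_{\cO_C(j)}^{\pm1}$. These functors fix $e$ and so preserve the height. Hence the cut of each $\cA$ that occurs meets $\fD_h$, which gives the bound on its rank.

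The functor $\Psi_l$ acts on cohomology as $t_xw$, with $w$ in the Weyl group of $L$. Both $z$ and $\Psi_l^{-1}z$ have ample imaginary part, so $w=1$. Therefore $\Psi_l$ is the composition of a line bundle with some $k'\in\Aut_0^\dagger$. Line bundles preserve $\cU$, so $k\sigma\in k'\cU$. As $\cU$ injects into $\fD$, this gives $k=k'$ in $K$.
\end{proof}

\begin{cor}\label{all}
The group $G_\infty$ contains $\Aut_0^\dagger$, and its image in \eqref{sequence} is $WP\times\{\pm1\}$. In particular, $G(X)=G_\infty$ whenever $\Gamma=WP$.
\end{cor}

\begin{proof}
The first claim is Lemma \ref{chambers} with $h=0$. Roots of positive rank are classes of wall bundles. A reflection in a root of rank zero lies in the group generated by $P$ and the Weyl group of $L$, hence in the image of $G_1$.
\end{proof}

A K3 surface is elliptic exactly when $L$ is isotropic. So Proposition \ref{lattice} and Corollary \ref{all} prove Theorem \ref{main1}\ref{m3}.

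\section{Twists along bundles of small rank}\label{small}

We now show that most of the generators of $G_\infty$ are superfluous.

\begin{defi}
A root $\delta$ of rank $r\ge2$ is \emph{reducible} if there is $x\in L$ such that $t_x\delta=(r,c,s)$ with $|s|<r$. Then the rank of $R_0t_x\delta$ is smaller than $r$ in absolute value.
\end{defi}

\begin{thm}\label{reduction}
Let $n\ge1$. If every root of rank greater than $n$ is reducible, then $G_n=G_\infty$.
\end{thm}

\subsection{Reduction of Mukai vectors}

Let us first check the hypothesis in the cases of interest.

\begin{lemma}\label{euclid}
If $\rho\ge4$, then $q(L)+m=q(L)$ for some integer $m>0$, and for any such $m$ every root of rank greater than $2m$ is reducible. In both cases of Theorem \ref{main1}\ref{m1}, every root of rank at least $2$ is reducible.
\end{lemma}

\begin{proof}
Assume $\rho\ge4$. Then $q(L_p)=\Z_p$ for almost all $p$. For every $p$ the form $q$ on $L\otimes\Q_p$ is universal, so $q(L_p)$ contains a neighbourhood of $0$. Being stable under multiplication by squares of units, the compact set $q(L_p)$ is open, hence periodic. By \ref{SA}, $q(L)$ is periodic too. Let $m$ be any period. By density, each $q(L_p)$ is stable under translation by $m\Z_p$.

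Let $\delta=(r,c,s)$ be a root with $r\ge2$, so that $q(c)=rs-1$. We claim that every integer $s'\equiv s$ modulo $4m$ is the last coordinate of some $t_x\delta$. This amounts to finding $c'\in c+rL$ with $q(c')=rs'-1$. If $p\nmid r$, the equation has a solution in $L_p$ by periodicity. If $p\mid r$, then
\[
\frac{1-rs'}{1-rs}\in1+4r\Z_p
\]
is the square of some $\lambda\in1+r\Z_p$, and $\lambda c\in c+rL_p$ is a solution. Since $rs'-1\neq0$, the claim follows from \ref{SA}. We may choose $|s'|\le2m$, so $\delta$ is reducible if $r>2m$.

In the second case of Theorem \ref{main1}\ref{m1} we have $m=1$, and only $r=2$ remains. By the claim, $\delta$ is reducible unless $s+c\cdot x+2q(x)\equiv2$ modulo $4$ for all $x\in L$. Polarizing this congruence gives $x\cdot y\in2\Z$ for all $x,y\in L$, which is excluded.

In the first case, $L$ contains isotropic vectors $x,y$ with $x\cdot y=1$. After applying a power of $t_y$ we have $0<c\cdot x\le r$. Each application of $t_x$ adds $c\cdot x$ to $s$, so we can reach $|s|\le r/2$.
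\end{proof}

\subsection{Horoballs and mirrors}

To pass from vectors to functors we need two geometric lemmas. Convexity and balls refer to the symmetric metric on $\fD$.

\begin{lemma}\label{convex}
The function $1/\hgt$ is convex along geodesics, and $\hgt(R_0z)=\hgt(z)/|q(z)|^2$.
\end{lemma}

\begin{proof}
Changing the sign of the Mukai pairing on the orthogonal of the plane $z$ gives a positive definite form on $N_\R$, for which $e$ has square $1/\hgt(z)$. Along a geodesic with parameter $t$, the square of a fixed vector has the form $\sum a_j\exp(\lambda_jt)$ with $a_j\ge0$ and $\lambda_j\in\R$, and is therefore convex. For the second claim, write $\hgt(z)=\Omega\cdot\overline\Omega/(4|\Omega\cdot e|^2)$, where $\Omega$ is any nonzero multiple of $\exp(z)$, and note that $R_0\exp(z)=(-q(z),z,-1)$.
\end{proof}

Let $\delta=(r,c,s)$ be a root with $r>0$, and put $h=r^{-2}$. The set where the height is maximal on $\cH_\delta$ is
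\[
S_\delta=\{c/r+i\omega\in\fD\mid q(\omega)=h\}.
\]
It is connected and lies in the boundary of $\fD_h$. The following observation is taken from \cite[\S2]{AB}. We include its short proof.

\begin{lemma}\label{linking}
Let $B$ be a ball centred at $z\in S_\delta$ which meets only the mirrors through $z$. Then the image of $\pi_1((B\cap\fD_h)^\circ)$ in $\pi_1(B^\circ)$ contains all loops of linking number zero with $\cH_\delta$.
\end{lemma}

\begin{proof}
The Riemannian exponential map at $z$ identifies the mirrors through $z$ with complex hyperplanes of the tangent space. Write the differential of $\hgt$ at $z$ as $\mathrm{Re}\,\ell$, with $\ell\ne0$ complex linear. Since $z$ is a maximum of the height on $\cH_\delta$, this mirror corresponds to $\ker\ell$. The complement of the hyperplanes is therefore a product $\C^*\times F$, where $F$ is its intersection with $\ell=1$. The loops of linking number zero form the normal subgroup $\pi_1(F)$. Any compact subset of $F$ is carried into $B\cap\fD_h$ by a small positive dilation, which proves the lemma.
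\end{proof}

\subsection{Reduction of twists}

\begin{proof}[Proof of Theorem \ref{reduction}]
The image of $G_n$ in cohomology contains $P$ and the reflections in roots of rank between $0$ and $n$. By reducibility and induction on the rank, it contains $W$. In view of Corollary \ref{all} and Lemma \ref{chambers}, it remains to show that $\bT_\cA^2\in G_n$ for every wall bundle $\cA$.

We use induction on the rank $r$ of $\cA$, and may assume $r>n$. Let $\delta=(r,c,s)$ be the class of $\cA$. After tensoring $\cA$ with a line bundle, we have $|s|<r$. Put $h=r^{-2}\le1/4$.

Let $K'\subset K$ be the image of $G_n\cap\Aut_0^\dagger$, and consider the covering $\Sigma/K'\to\fD^\circ$. The group $G_n$ normalizes $K'$ and so acts on this covering. All sections below are continuous sections of it. Two of them agree on a connected set as soon as they agree at one of its points.

The chamber $\cU$ gives a section $\tau_0$ over $V$. By the induction hypothesis and Lemma \ref{chambers}, the stabilizer of $\Sigma_h$ in $K$ lies in $K'$. So $\Sigma_h$ gives a section $\tau$ over $\fD_h^\circ$, equal to $\tau_0$ on $V\cap\fD_h$. We are going to extend $\tau$ around $S_\delta$.

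\smallskip
\noindent\emph{Step 1: a section over the reflected horoball.}
Let $\omega$ be ample with $q(\omega)=1$. The point $i\omega$ has height one and is fixed by $R_0$. Choose a general boundary point $\sigma$ of $\cU$ over a point $y\in C_{\delta_0}$ close to $i\omega$. Then $y$ and $R_0y$ both lie in $\fD_h$, and $\sigma\in\Sigma_h$. The wall bundle at $\sigma$ is $\cO_X$. By \eqref{halfturn} we have $\sigma=\bT_{\cO_X}^{\pm1}\sigma_1$ with $\sigma_1\in\cU$ over $R_0y$. Hence
\[
\tau'=\bT_{\cO_X}^{\pm1}\circ\tau\circ R_0
\]
is a section over $(R_0\fD_h)^\circ$ with $\tau'(y)=\tau(y)$. The set $\fD_h\cap R_0\fD_h$ is convex by Lemma \ref{convex}. So $\tau=\tau'$ wherever both are defined.

\smallskip
\noindent\emph{Step 2: a local criterion.}
Call $z\in S_\delta$ \emph{good} if, for some ball $B$ centred at $z$, the restriction of $\tau$ to $(B\cap\fD_h)^\circ$ extends to a section over $B^\circ$. The good points form an open subset of $S_\delta$.

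Let $z$ and $B$ be as in Lemma \ref{linking}. Suppose that there are a convex open set $B'\subset B$ which meets $\cH_\delta$, and a section over $B'^\circ$ which agrees with $\tau$ at some point $x$. Then $z$ is good. Indeed, $B'^\circ$ contains a loop based at $x$ of linking number one with $\cH_\delta$, and the lift of this loop at $\tau(x)$ is closed. The same holds for the loops in the connected set $(B\cap\fD_h)^\circ$. By Lemma \ref{linking}, these loops together generate $\pi_1(B^\circ,x)$.

If $z$ is a limit of good points, we can take for $B'$ a small ball around one of them. Thus the good points also form a closed subset of $S_\delta$.

\smallskip
\noindent\emph{Step 3: every point of $S_\delta$ is good.}
By connectedness, it suffices to find one good point. For $z=c/r+i\omega\in S_\delta$ we have
\[
r^2q(z)=rs-2+ir\,c\cdot\omega.
\]
If $s\le0$, then $q(c)<0$ and we choose $\omega$ orthogonal to $c$. This gives $r^2|q(z)|\le r(r-1)+2\le r^2$. If $s\ge1$, then $q(c)>0$ and we choose $\omega$ proportional to $c$. This gives
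\[
r^4|q(z)|^2=(rs-2)^2+4(rs-1)=r^2s^2<r^4.
\]
In both cases $|q(z)|\le1$, so $\hgt(R_0z)\ge h$. By Lemma \ref{convex}, the geodesic segment from $z$ to any point of $R_0\fD_h$ lies in $R_0\fD_h$, except possibly for $z$ itself.

Now $R_0\fD_h$ meets $\fD_h$ by Step 1. It also meets $\cH_\delta$, because $R_0\delta$ has rank $-s$ and so its mirror reaches above the height $h$. Following the geodesics from $z$ to such points, we see that the convex set $B'=B\cap R_0\fD_h$ meets both $\fD_h$ and $\cH_\delta$, for any ball $B$ centred at $z$. Step 2, applied to $\tau'$, shows that $z$ is good.

\smallskip
\noindent\emph{Step 4: conclusion.}
The bundle $\cA$ occurs at a general boundary point of $\cU$, over some $y=\beta+i\omega\in C_\delta$. Let $Y$ be the set of points of $C_\delta$ whose imaginary part is a positive multiple of $\omega$. By \eqref{cut}, $Y\setminus\cH_\delta$ is an open half-ball, and its closure contains a point $z\in S_\delta$.

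No other cut meets $Y$. Indeed, if the cut of $(r',c',s')$ meets $Y$, then $(c/r-c'/r')\cdot\omega=0$, so $c/r=c'/r'$ by the generality of $\omega$. Since $q(c)\equiv-1$ modulo $r$, the integer $r$ is the exact denominator of $c/r$, and likewise for $r'$. So the two roots coincide.

It follows that $V$ is the complement of $C_\delta$ in a neighbourhood of $Y$. At a point of $Y\setminus\cH_\delta$, a path in $\cU$ which crosses the cut from the side where $\exp(\cdot)\cdot\delta$ has positive imaginary part enters $k\cU$, for a unique $k\in K$. This element is locally constant on $Y\setminus\cH_\delta$, hence constant. At $y$ it equals $\bT_\cA^{\pm2}$, by \ref{B3}.

Finally, take $\exp(\cdot)\cdot\delta$ as one of the local coordinates at $z$, and let $B_0$ be a small polydisc around $z$. Then $B_0\setminus C_\delta$ is connected and contained in $V$. As $z$ is good, there is a section over $B_0^\circ$ which agrees with $\tau_0$ at the points of height greater than $h$, hence on all of $B_0\setminus C_\delta$. So $\tau_0$ extends continuously across the cut near $z$. This means that $k\in K'$, that is, $\bT_\cA^2\in G_n$.
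\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
In all cases $G(X)=G_\infty$, by Proposition \ref{lattice} and Corollary \ref{all}. By Lemma \ref{euclid} and Theorem \ref{reduction}, this group is $G_1$ in part \ref{m1} and $G_{2m}$ in part \ref{m2}. If $\rho\ge13$, then $L^\vee/L$ is generated by at most $22-\rho\le\rho-3$ elements. So $L$ contains $U$ by \cite[Corollary 1.13.5]{Nikulin}, and $X$ has an elliptic fibration with a section.
\end{proof}

\section{Birational involutions}\label{involutions}

We now return to moduli spaces. We first lift birational maps to $G(X)$ or to $G(X)\circ\DD$, and then study Picard number one.

\subsection{Lifting birational maps}

Theorem \ref{main2} follows from Theorem \ref{main1} and the next proposition. Related lifting results appear in \cite{LYZ,Yoshioka}. We give a proof because we need the functor to preserve $\Stab^\dagger(X)$.

\begin{prop}\label{lifting}
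Every symplectic or anti-symplectic birational self-map $f$ of $\M(\vv)$ is induced by an element of $G(X)$ or of $G(X)\circ\DD$.
\end{prop}

\begin{proof}
Let $\mathcal C\subset\vv^\perp\cap N_\R$ be the interior of the movable cone. Call a vector of $N$ \emph{divisorial} if it is a root orthogonal to $\vv$, or an isotropic vector whose product with $\vv$ is $1$ or $2$. We use the following results of \cite{BM}.
\begin{itemize}
\item We have $\M(\vv)=\M_\sigma(\vv)$ for $\sigma$ in some chamber of $\Stab^\dagger(X)$. Normalize the central charge $Z=(a+i\xi)\cdot(-)$ by $Z(\vv)=-1$. With the appropriate sign convention for $\theta$, the class $\xi\in\vv^\perp$ is ample (Theorems 1.2 and 10.2).
\item No element of $\mathcal C$ is orthogonal to a divisorial vector (Theorem 12.3).
\item Consider a wall for $\vv$ whose associated rank two lattice contains no divisorial vector, and no root $\delta$ with $Z(\delta)/Z(\vv)>0$ and $\delta\cdot\vv<0$. Then the moduli spaces on its two sides parametrize the same objects outside codimension two (Theorem 5.7 and its proof in \S\S7--8).
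\end{itemize}

For $\xi\in\mathcal C$, put $Z_\xi=(-\vv/\vv^2+i\xi)\cdot(-)$. Choose $\sigma$ as in the first item, with central charge $a+i\xi_0$, such that $\xi_0^\perp\cap N=\Z\vv$. Using the action of $\widetilde{\mathrm{GL}}{}_2^+(\R)$, we may assume $a\cdot\xi_0=0$. Then $a$ and $-\vv/\vv^2$ are positive vectors of $\xi_0^\perp$ with positive product. Hence the segment from the central charge of $\sigma$ to $Z_{\xi_0}$ lies in $\cP_0^+$. Its lift at $\sigma$ meets no wall, since only multiples of $\vv$ have real central charge along it. It ends at a stability condition $\sigma_{\xi_0}$ with $\M_{\sigma_{\xi_0}}(\vv)=\M(\vv)$.

By the second item, $Z_\xi\in\cP_0^+$ for all $\xi\in\mathcal C$. As $\mathcal C$ is convex, $\sigma_{\xi_0}$ extends to a continuous family $\sigma_\xi$ with central charges $Z_\xi$. A general path in this family crosses only walls of the kind described in the third item, because $Z_\xi(\delta)/Z_\xi(\vv)=\delta\cdot\vv/\vv^2$ for $\delta\in\xi^\perp$. So for $\xi$ on no wall, the spaces $\M_{\sigma_\xi}(\vv)$ and $\M(\vv)$ have the same objects outside codimension two. In particular, the resulting birational map commutes with $\theta$.

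Extend $f_*$ to an isometry $\varphi$ of $\HH^*(X,\Z)$. We have $\varphi(\vv)=\epsilon\vv$ with $\epsilon=\pm1$, and $\varphi$ acts by $\pm1$ on $T_X$. Since $\varphi$ preserves $\mathcal C$, the isometry $\epsilon\varphi$ preserves the orientation of positive planes in $N_\R$ exactly when $\epsilon=1$. By \eqref{sequence}, it is the action of a functor $\Phi$, which lies in $G(X)$ if $\epsilon=1$ and in $G(X)\circ\DD$ otherwise.

A contravariant functor conjugates central charges. So in both cases $\Phi\sigma_{\xi_0}$ has central charge $Z_{\varphi\xi_0}$. By \ref{B1}, after composing $\Phi$ with an element of $\Aut_0^\dagger$, it maps $\M(\vv)$ isomorphically onto $\M_{\sigma_{\varphi\xi_0}}(\vv)$. This isomorphism acts on $\vv^\perp$ by $\epsilon\Phi_*=\varphi$. Thus $\Phi$ induces a birational self-map of $\M(\vv)$ with the same action as $f$, and this map is $f$.
\end{proof}

\subsection{Picard number one}

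From now on $L=\Z\cdot H$ and $d=g-1$. We put $Q=\Gamma/W$ and denote by $u\in Q$ the class of $t_H$. The next lemma rests on the well-known description of $\Gamma$ as a Fricke group, which is also used in \cite{FL,NV,CL}.

\begin{lemma}\label{fricke}
If $g$ satisfies Theorem \ref{main3}\ref{c}, then $\Gamma=WP$. Otherwise $Q$ is isomorphic to a non-elementary Fuchsian group in which $u$ is parabolic.
\end{lemma}

\begin{proof}
Identify $\fD$ with the upper half-plane by $z=\zeta H$. Then $t_H$ acts by $\zeta\mapsto\zeta+1$, and $R_0$ acts by the Fricke involution $w_d\colon\zeta\mapsto-1/(d\zeta)$. For $d\ge2$, this identifies $\Gamma$ with the subgroup $\langle\Gamma_0(d),w_d\rangle$ of $\mathrm{PSL}_2(\R)$, and $\Gamma\cap\SO(N)$ with $\Gamma_0(d)$; see \cite[\S7]{Dolgachev}. For $d=2,3,4$, this is a Hecke group, generated by $t_H$ and $R_0$. These elements also generate $\Gamma=\mathrm{PSL}_2(\Z)\times\{\pm1\}$ when $d=1$, since then $(R_0t_H)^3=-1$ on $N$.

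Let $d\ge5$. The elements outside $\Gamma_0(d)$ have trace in $\sqrt d\,\Z$, so they are hyperbolic or of order two. Those of order two are reflections of $N$ in negative vectors. They extend to reflections of the unimodular lattice $\HH^*(X,\Z)$, so they are exactly the reflections in roots. The condition on traces also shows that $w_d$ acts freely on the $\nu_\infty$ cusps of the modular curve $X_0(d)$, and on its $\nu_2$ and $\nu_3$ elliptic points of order $2$ and $3$.

Therefore $Q$ is the orbifold fundamental group of $X_0(d)/w_d$ with $\nu_\infty/2$ punctures, $\nu_2/2$ points of order $2$ and $\nu_3/2$ points of order $3$. The element $u$ is a loop around a puncture. If $X_0(d)/w_d$ has genus zero and
\begin{equation}\label{count}
\nu_\infty+\nu_2+\nu_3\le4,
\end{equation}
then $Q=\langle u\rangle$, that is, $\Gamma=WP$. In all other cases the orbifold is hyperbolic. The only possible exception would be a plane with two points of order $2$, but $\nu_\infty=2$ forces $d$ to be prime and then $\nu_2\le2$.

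By \cite{Ogg}, the curve $X_0(d)/w_d$ has genus zero exactly for
\[
d\le21,\qquad23\le d\le27,\qquad d\in\{29,31,32,35,36,39,41,47,49,50,59,71\}.
\]
For $d\ge5$, we have $\nu_\infty\le4$ exactly when $d$ is a prime, a product of two distinct primes, $8$ or $9$. A prime satisfies \eqref{count} unless it is congruent to $1$ modulo $12$, which removes $13$. In the other cases $\nu_\infty=4$, and \eqref{count} means $\nu_2=\nu_3=0$, which removes $10,21,26,39$. Together with $d\le4$, we are left with
\[
d\le9\quad\text{or}\quad d\in\{11,14,15,17,19,23,29,31,35,41,47,59,71\}.\qedhere
\]
\end{proof}

Call a functor \emph{elementary} if it is a composition of spherical twists, line bundles, shifts and dualities. Put $\hh_0=(1,0,-1)$, so that $\hh_0^2=2$ and $R_{\hh_0}R_0=-D$. An elementary functor acts on cohomology by an element of $\pm\Delta$, where
\[
\Delta=\langle W,P,R_{\hh_0}\rangle\subset\tO(N),\qquad\Delta\cap\Gamma=WP.
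\]

\begin{lemma}\label{constraint}
Suppose that an elementary functor $\Phi$ induces an anti-symplectic birational self-map $f$ of $\M(\vv)$. Then there is $\gamma\in\Delta$ with $\gamma\vv=\pm\vv$ which exchanges the two cones of positive vectors in $\vv^\perp\cap N_\R$.
\end{lemma}

\begin{proof}
Put $\psi=\Phi_*$ if $\Phi$ is covariant, and $\psi=-\Phi_*$ otherwise. The isometry $\Phi_*$ fixes $\vv$, and it preserves the orientation of positive planes exactly when $\Phi$ is covariant. So $\psi$ preserves each of the two cones.

We compare $\psi$ with $f_*$ as in \cite[\S5.2]{FMP}. Over a dense open subset of $\M(\vv)$, the image of a quasi-universal family under $\Phi$ and its pull-back by $f$ parametrize the same sheaves. Hence $f_*^{-1}$ and $\psi^{-1}$ agree after restriction to the rational cohomology of this subset. The kernel of the restriction is spanned by divisor classes, so $\psi=f_*=-1$ on $T_X$. Thus $\gamma=-\psi$ lies in $\Delta$ and has the required properties.
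\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
We have $G(X)=\Aut\Db(X)$, by \cite{BB} and because $T_X$ has odd rank. So \ref{c} implies \ref{a}, by Lemma \ref{fricke} and Corollary \ref{all}. Also, \ref{a} implies \ref{b} by Proposition \ref{lifting}. Assume now that \ref{c} fails. Then $d\ge10$, and $X$ has no nontrivial automorphism. We construct an involution which is induced by no elementary functor.

\smallskip
\noindent\emph{Step 1: a vector of square two.}
By Lemma \ref{fricke} there is $\alpha\in\Gamma$ with $\alpha u^2\alpha^{-1}\notin\langle u\rangle$ in $Q$. The product $R_{\hh_0}R_{t_H\hh_0}$ lies in $\Gamma$ and has class $u^{-2}$. Hence $R_{\alpha\hh_0}R_{\alpha t_H\hh_0}\notin\Delta$. So there is a vector $\hh=(r,kH,s)$, with $r\ge0$, such that
\[
q(\hh)=dk^2-rs=1,\qquad R_\hh\notin\Delta.
\]
We claim that $r\ge3$. Clearly $r\ne0$. If $r=1$, then $\hh\in P\hh_0$ and $R_\hh\in\Delta$. If $r=2$, then $k$ is odd, and up to $P$ we may take $k=1$. Then $\hh+e$ is a root and $R_\hh R_{\hh+e}=-t_HD$, so again $R_\hh\in\Delta$. These two cases correspond to the two constructions of \cite{FMP}.

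\smallskip
\noindent\emph{Step 2: the moduli space.}
Put
\[
\vv=\frac1{\gcd(r,2)}\,(0,rH,2dk).
\]
As $r$ is prime to $dk$, this vector is primitive, and $\vv^2>2$. The lattice $N_\vv=\vv^\perp\cap N$ is $\Z e+\Z\hh$, of determinant $-r^2$. An isometry of $N_\vv$ which preserves the positive cone permutes the two primitive isotropic vectors on its boundary. So it is either the identity or $-R_\hh$.

Moreover, no isometry of $\HH^*(X,\Z)$ is the identity on $N_\vv$ and $-1$ on $T_X$. Such an isometry would be an involution with invariant lattice $N$ or $N_\vv$, and the discriminant group of this lattice would be killed by $2$. But that of $N$ is $\Z/2d\Z$, and that of $N_\vv$ has order $r^2>4$ and at most two generators. We conclude:
\begin{itemize}
\item[$(*)$] an isometry of $\HH^*(X,\Z)$ which is $-1$ on $T_X$, and which preserves $N_\vv$ and its positive cone, restricts to $-R_\hh$ on $\vv^\perp$.
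\end{itemize}

\smallskip
\noindent\emph{Step 3: the involution.}
The restriction of $-R_\hh$ to $\vv^\perp$ is a monodromy operator and a Hodge isometry. Write it as $w\circ f_*$, as in \S\ref{moduli}. Then $f_*$ is $-1$ on $T_X$, so $f_*=-R_\hh$ by $(*)$. Thus $f$ is an anti-symplectic birational involution of $\M(\vv)$.

Suppose that an elementary functor induces $f$, and let $\gamma\in\Delta$ be given by Lemma \ref{constraint}. Applying $(*)$ to $-\gamma$, we find $\gamma=R_\hh$ on $\vv^\perp$. The reflection in $\vv$ is not integral on $\HH^*(X,\Z)$, since $\vv^2>2$. Hence $\gamma=R_\hh$, which contradicts Step 1.
\end{proof}

\subsection{An example}

In genus $11$ there is already a biregular counterexample in dimension four.

\begin{ex}\label{eleven}
Let $g=11$ and $\vv=\hh_0$, so that $\M(\vv)=X^{[2]}$. This fourfold has a biregular anti-symplectic involution, see \cite{BCNS}. We show that no elementary functor induces it.

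The lattice $N_\vv=\vv^\perp\cap N$ has the orthogonal basis $(0,H,0),\delta_0$, with squares $20$ and $-2$. It contains the vector $\hh=(3,H,3)$, of square $2$. Identify $N_\vv$ with $\Z[\sqrt{10}]$. Then $-R_0R_\hh$ has trace $38$, so it is the multiplication by $(19+6\sqrt{10})^{\pm1}$, which generates the units of norm one up to sign. Hence $\rO(N_\vv)$ is generated by $-1$, $R_0$ and $R_\hh$.

Let $\gamma\in\Delta$ be as in Lemma \ref{constraint}. On $N$ it is, up to sign, a word in $R_\vv$, $R_0$ and $R_\hh$. The sign is positive, because $-1$ acts nontrivially on $N^\vee/N$. Of these three reflections only $R_\hh$ exchanges the two positive cones of $N_\vv$, so it occurs an odd number of times. Now $R_0\in W$, and $R_\vv\in\Delta$ commutes with $R_\hh$. It follows that $R_\hh\in\Delta$, and so $R_\hh R_\vv\in WP$.

But $R_\hh R_\vv$ has order two and determinant one, so it is an elliptic element of $\Gamma_0(10)$. By the proof of Lemma \ref{fricke}, its class in $Q\simeq\Z*\Z/2\Z$ still has order two. It cannot belong to the infinite cyclic group $\langle u\rangle$, and we have a contradiction.
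\end{ex}

\begin{thebibliography}{BCNS16}

\bibitem[AB16]{AB} D. Allcock and T. Basak, \emph{Geometric generators for braid-like groups}, Geom. Topol. 20 (2016); arXiv:1403.2401.

\bibitem[BB17]{BB} A. Bayer and T. Bridgeland, \emph{Derived automorphism groups of K3 surfaces of Picard rank 1}, Duke Math. J. 166 (2017).

\bibitem[BM14]{BM} A. Bayer and E. Macr\`i, \emph{MMP for moduli of sheaves on K3s via wall-crossing: nef and movable cones, Lagrangian fibrations}, Invent. Math. 198 (2014).

\bibitem[Bea83]{Beauville} A. Beauville, \emph{Some remarks on K\"ahler manifolds with $c_1=0$}, Progr. Math. 39, Birkh\"auser, 1983.

\bibitem[BC22]{BC} P. Beri and A. Cattaneo, \emph{On birational transformations of Hilbert schemes of points on K3 surfaces}, Math. Z. 301 (2022).

\bibitem[BCNS16]{BCNS} S. Boissi\`ere, A. Cattaneo, M. Nieper-Wisskirchen and A. Sarti, \emph{The automorphism group of the Hilbert scheme of two points on a generic projective K3 surface}, Progr. Math. 315, Birkh\"auser, 2016.

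\bibitem[Bri08]{Bridgeland} T. Bridgeland, \emph{Stability conditions on K3 surfaces}, Duke Math. J. 141 (2008).

\bibitem[Cas78]{Cassels} J. W. S. Cassels, \emph{Rational quadratic forms}, Academic Press, 1978.

\bibitem[CL26]{CL} Z. Chen and Z. Li, \emph{Bloch's conjecture for derived autoequivalences of K3 surfaces}, arXiv:2610.39368.

\bibitem[Dol96]{Dolgachev} I. Dolgachev, \emph{Mirror symmetry for lattice polarized K3 surfaces}, J. Math. Sci. 81 (1996).

\bibitem[FMP24]{FMP} D. Faenzi, G. Menet and Y. Prieto--Monta\~nez, \emph{Anti-symplectic involutions on moduli spaces of sheaves on K3 surfaces via auto-equivalences}, arXiv preprint, 2024.

\bibitem[FL23]{FL} Y.-W. Fan and K.-W. Lai, \emph{Categorical Nielsen realization problems for generic K3 surfaces}, arXiv:2302.12663.

\bibitem[GHS09]{GHS} V. Gritsenko, K. Hulek and G. K. Sankaran, \emph{Abelianisation of orthogonal groups and the fundamental group of modular varieties}, J. Algebra 322 (2009).

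\bibitem[Har12]{Hartmann} H. Hartmann, \emph{Cusps of the K\"ahler moduli space and stability conditions on K3 surfaces}, Math. Ann. 354 (2012).

\bibitem[HT13]{HT} B. Hassett and Y. Tschinkel, \emph{Hodge theory and Lagrangian planes on generalized Kummer fourfolds}, Mosc. Math. J. 13 (2013).

\bibitem[Huy12]{Huybrechts} D. Huybrechts, \emph{Chow groups and derived categories of K3 surfaces}, MSRI Publ. 59, Cambridge Univ. Press, 2012.

\bibitem[IU05]{IU} A. Ishii and H. Uehara, \emph{Autoequivalences of derived categories on the minimal resolutions of $A_n$-singularities on surfaces}, J. Differential Geom. 71 (2005).

\bibitem[Kne79]{Kneser79} M. Kneser, \emph{Normalteiler ganzzahliger Spingruppen}, J. Reine Angew. Math. 311/312 (1979).

\bibitem[Kne81]{Kneser81} M. Kneser, \emph{Erzeugung ganzzahliger orthogonaler Gruppen durch Spiegelungen}, Math. Ann. 255 (1981).

\bibitem[LYZ23]{LYZ} Z. Li, X. Yu and R. Zhang, \emph{Bloch's conjecture for (anti-)autoequivalences on K3 surfaces}, arXiv:2305.10078.

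\bibitem[Mar91]{Margulis} G. A. Margulis, \emph{Discrete subgroups of semisimple Lie groups}, Springer, 1991.

\bibitem[Mar11]{Markman} E. Markman, \emph{A survey of Torelli and monodromy results for holomorphic-symplectic varieties}, Springer Proc. Math. 8, 2011.

\bibitem[Nik79]{Nikulin} V. V. Nikulin, \emph{Integral symmetric bilinear forms and some of their geometric applications}, Izv. Akad. Nauk SSSR Ser. Mat. 43 (1979).

\bibitem[NV24]{NV} A. Nordskova and M. Van den Bergh, \emph{Groups generated by spherical twists on K3 surfaces and full exceptional collections on Fano threefolds}, arXiv:2412.06023.

\bibitem[Ogg74]{Ogg} A. P. Ogg, \emph{Hyperelliptic modular curves}, Bull. Soc. Math. France 102 (1974).

\bibitem[PR96]{PR} G. Prasad and A. S. Rapinchuk, \emph{Computation of the metaplectic kernel}, Publ. Math. IH\'ES 84 (1996).

\bibitem[Rag]{Raghunathan} M. S. Raghunathan, \emph{On the congruence subgroup problem}, I, Publ. Math. IH\'ES 46 (1976); II, Invent. Math. 85 (1986).

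\bibitem[Ser70]{Serre} J.-P. Serre, \emph{Le probl\`eme des groupes de congruence pour $\mathrm{SL}_2$}, Ann. of Math. 92 (1970).

\bibitem[Yos26]{Yoshioka} K. Yoshioka, \emph{Birational maps of moduli spaces of stable sheaves on a K3 surface induced by Fourier--Mukai transforms}, arXiv:2610.19437.

\end{thebibliography}

\end{document}
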